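# Lower bounds for Maltsev, weak near-unanimity and Taylor quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finite-variable infinitary logic with all partial-Maltsev-closed quantifiers, of all arities, defines neither 3-colourability nor a certain polynomial-time class of binary structures. This answers the main open question of Dawar, Hella and Pago in a stronger form than they asked. We also prove a lower bound of optimal arity for quantifiers closed under partial weak near-unanimity polymorphisms, which they posed as a harder problem. Finally, we show that fixed-point logic with counting, extended by all vectorizations of all Taylor CSP quantifiers, does not capture polynomial time. It defines a finite-domain CSP exactly when the template is Taylor. No complexity assumption is used.

## 1. Introduction

If any logic captures polynomial time, then one is obtained from the vectorizations of a single Lindström quantifier [D]. Fixed-point logic with counting (FPC) cannot express solvability of linear equations over a finite field [ABD], which is a constraint satisfaction problem (CSP). Tractable CSPs are therefore natural candidates for the missing quantifiers.

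Call a finite template $\mathbf T$ *Taylor* if it has a polymorphism satisfying the Siggers identity
$$s(x,x,y,y,z,z)=s(y,z,z,x,x,y).$$
Then $\mathrm{CSP}(\mathbf T)$ is in P if $\mathbf T$ is Taylor [Bu, Z], and it is NP-complete otherwise.

Dawar and Hella [DH] introduced larger families of quantifiers, defined by closure under a partial polymorphism. Write $\mathcal L^k(\mathcal Q)$ for $k$-variable infinitary logic with the quantifiers in $\mathcal Q$, and $\mathcal L(\mathcal Q)=\bigcup_k\mathcal L^k(\mathcal Q)$. Let $\mathcal Q_r$ be the quantifiers of arity at most $r$, let $\mathcal Q^{\mathcal M}$ be those closed under the partial Maltsev operation, and put $\mathcal Q_r^{\mathcal M}=\mathcal Q_r\cap\mathcal Q^{\mathcal M}$.

### Previous results

- Hella proved that the logics $\mathcal L(\mathcal Q_r)$ form a strict hierarchy [H1]. He also proved lower bounds for non-vectorized CSP quantifiers with templates of bounded size [H2].
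- Dawar and Hella proved that quantifiers closed under a partial near-unanimity operation of fixed arity cannot define solvability of linear equations modulo 2 [DH].
- Dawar, Hella and Pago proved $\mathcal L^k(\mathcal Q_k^{\mathcal M})<\mathcal L^k(\mathcal Q_k)$ for $k\ge3$ [DHP]. There the number of variables equals the arity. They ask for an $r$-ary class undefinable in $\mathcal L(\mathcal Q_r^{\mathcal M})$, and call the case of weak near-unanimity (WNU) "an even harder open problem". The obstacle is that Maltsev quantifiers distinguish the usual Cai–Fürer–Immerman structures [CFI].
- Separations from polynomial time are known for rank logic and linear-algebraic quantifiers [L, DGL]. Recent preprints treat cohomological equivalence [G] and choiceless polynomial time [OAI]. None of these formalisms is known to solve all Taylor CSPs; see [BHZ] for the cohomological case.

### New results

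For each $r\ge2$ we define a polynomial-time decidable class $\mathcal E_r$ of structures with relations of arity at most $r$.

**Theorem A.** *Neither $\mathcal E_2$ nor graph 3-colourability is definable in $\mathcal L(\mathcal Q^{\mathcal M})$. This remains true after adding the CSP quantifiers of all finite Taylor templates. In particular, $\mathcal L(\mathcal Q_r^{\mathcal M})<\mathcal L(\mathcal Q_r)$ for every $r\ge2$.*

**Theorem B.** *For $r\ge3$, the class $\mathcal E_r$ is not definable in $\mathcal L$ extended simultaneously by:*

1. *the quantifiers of Theorem A;*
2. *all quantifiers, of any arity, closed under partial WNU of some arity $3\le\ell\le r$;*
3. *the CSP quantifiers of all finite or infinite templates whose idempotent polymorphisms satisfy some system of identities that projections cannot satisfy.*

The arities of the hard classes are optimal. These logics define all unary classes and all classes of arity $r-1$, respectively [DH, Corollary 10]. Closure under partial WNU is not defined in [DHP]. We define it in Section 2 and show that the definition covers the natural readings.

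For a set $\mathcal T$ of finite templates, let $\mathrm{FPC}[\mathcal T]$ be FPC with all vectorizations of their CSP quantifiers.

**Theorem C.**

1. *If every template in $\mathcal T$ is Taylor, then $\mathrm{FPC}[\mathcal T]$ is strictly contained in P. It does not define $\mathrm{CSP}(\mathbf B)$ for any finite non-Taylor $\mathbf B$.*
2. *Otherwise, $\mathrm{FPC}[\mathcal T]$ defines every isomorphism-closed class in NP.*

*Hence $\mathrm{FPC}[\mathcal T]$ defines exactly the polynomial-time classes if and only if $\mathcal T$ contains a non-Taylor template and $\mathrm P=\mathrm{NP}$.*

Thus the two sides of the CSP dichotomy are unconditionally distinct under FPC reductions, even with nested and iterated oracle calls.

### Method

We take a Cai–Fürer–Immerman system over $\mathbb F_p$ and replace each variable by an expression $z_1+z_2+x_1\cdot x_2$. Its two halves are stored in different elements, and the vectors are long compared with $k$. A Heisenberg group acts on this gadget. On any $k$ elements, separate changes to the two halves can then have a quadratic joint effect, and this repairs a violated equation.

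Composition with an inner product is a familiar device from communication complexity. The rotations and reflections of $\mathbb Z_4$ in [DHP] are a small precursor of our group. For vectorized quantifiers we adapt the symmetric-solution method of Grädel and Pakusa [GP], with cyclic polymorphisms in place of averaging.

## 2. Closure rules

Structures are finite, nonempty and relational, except that templates may be infinite where stated. We write $\mathbf A\le\mathbf B$ if the universes agree and each relation of $\mathbf A$ is contained in the corresponding relation of $\mathbf B$.

Let $\mathcal K$ be an isomorphism-closed class of $\{R_1,\dots,R_t\}$-structures, and let $d\ge1$. The *$d$-th vectorization* of its quantifier forms formulas
$$Q^d_{\mathcal K}\,\bar y_1,\dots,\bar y_t\,(\psi_1,\dots,\psi_t),$$
where $\bar y_j$ consists of $d\cdot\mathrm{ar}(R_j)$ distinct variables. Given $\mathbf A$ and an assignment $\alpha$, the *interpreted structure* has universe $A^d$ and relations
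$$R_j=\{\bar a:(\mathbf A,\alpha[\bar a/\bar y_j])\models\psi_j\}.$$
The formula holds if this structure lies in $\mathcal K$. Unless we mention vectorization, $d=1$, as in [DH, DHP].

A class $\mathcal K$ is *closed under a partial operation $w$*, in the sense of [DH], if $\mathbf B\in\mathcal K$ and $\mathbf A\le\mathbf B\cup w(\mathbf B)$ imply $\mathbf A\in\mathcal K$. Here $w$ is applied coordinatewise to tuples of each relation. The partial Maltsev operation is defined only by $m(x,y,y)=m(y,y,x)=x$.

The WNU identities do not prescribe values, so we need a more general notion. A *rule* of width $\ell$ is a nonempty set $N\subseteq D^\ell$ with $D$ finite. Its members are called *columns*, and the indices in $[\ell]$ are called *rows*. It encodes the identities
$$t\big((x_{s_1})_{s\in N}\big)=\dots=t\big((x_{s_\ell})_{s\in N}\big).$$
Such systems are known as loop conditions [GJP]. We use four rules.

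| Rule | Columns | Identities |
|---|---|---|
| $\mathsf{Sig}$ | $(c,c')\in\{0,1,2\}^2$ with $c\ne c'$ | Siggers |
| $\mathsf{WNU}_\ell$, $\ell\ge3$ | the unit vectors of $\{0,1\}^\ell$ | weak near-unanimity |
| $\mathsf{Ol}$ | the nonconstant triples of $\{0,1\}^3$ | Olšák |
| $\mathsf{Cyc}_p$ | $(c,c+1)$ for $c\in\mathbb Z_p$ | cyclic of arity $p$ |

**Definition 1.** Write $\mathbf A\le_N\mathbf B$ if there are bijections $f_c:A\to B$, for $c\in D$, with the following property. For every relation $R$ and every $(a_1,\dots,a_m)\in R^{\mathbf A}$, there are rows $i_1,\dots,i_m$ such that
$$\big(f_{s_{i_1}}(a_1),\dots,f_{s_{i_m}}(a_m)\big)\in R^{\mathbf B}\qquad\text{for all }s\in N.\tag{1}$$
A class $\mathcal K$, or its quantifier, is *$N$-closed* if $\mathbf A\le_N\mathbf B\in\mathcal K$ implies $\mathbf A\in\mathcal K$. *Closed under partial WNU of arity $\ell$* means $\mathsf{WNU}_\ell$-closed.

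Taking all $f_c$ equal shows that an $N$-closed class contains every structure with a bijective homomorphism to one of its members.

**Lemma 2.**

(a) *Every partial-Maltsev-closed class is $\mathsf{Sig}$-closed.*

(b) *Consider the $\ell$-tuples with one entry $y$ and all other entries $x$. Let $w$ be the partial operation sending each such tuple to $x$, or the one sending each to $y$. Every class closed under $w$ is $\mathsf{WNU}_\ell$-closed.*

(c) *Suppose a possibly infinite template $\mathbf T$ has a partial polymorphism $t$ for which all instances of the identities of $N$ are defined and true. Then $\mathrm{CSP}(\mathbf T)$ is $N$-closed.*

(d) *For a unary symbol $R$ and any $m$, the class defined by $|R|<m$ is closed under each of the four rules.*

*Proof.* Let the maps $f_c$ witness $\mathbf A\le_N\mathbf B$, with $\mathbf B$ in the class.

(a) Take the three tuples (1) given by the columns $(0,1),(2,1),(2,0)$. In position $j$ they read $(f_0a_j,f_2a_j,f_2a_j)$ or $(f_1a_j,f_1a_j,f_0a_j)$. The Maltsev operation returns $f_0a_j$ in both cases. Hence $f_0(\mathbf A)\le m(\mathbf B)$.

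(b) In position $j$, the $\ell$ tuples (1) read $f_1a_j$ once and $f_0a_j$ otherwise. Hence $f_0(\mathbf A)\le w(\mathbf B)$ or $f_1(\mathbf A)\le w(\mathbf B)$, respectively.

(c) Given a homomorphism $h:\mathbf B\to\mathbf T$, put $h'(a)=t\big((hf_{s_i}(a))_{s\in N}\big)$. By the identities, this does not depend on the row $i$. Using row $i_j$ for $a_j$ in (1) shows that $h'$ is a homomorphism.

(d) Every row of these rules contains $0$, so $f_0$ maps $R^{\mathbf A}$ injectively into $R^{\mathbf B}$. ∎

On a set with at least four elements, every permutation-invariant partial WNU operation extends one of the two operations in (b). So Definition 1 covers WNU closure in the literal framework of [DH]. By (c), it also covers every template with a partial WNU polymorphism. By (d), existential and counting quantifiers are negations of closed quantifiers.

Fix an odd prime $p$ and let $\mathbb F=\mathbb F_p$. Call a rule $N\subseteq D^r$ with $|D|\le3$ *quadratic* if some function $P:D^r\to\mathbb F$ of the form
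$$P(s)=\sum_iP_i(s_i)+\sum_{i<j}\mu_{ij}\,[s_i=s_j]\tag{2}$$
is $0$ on all constant tuples and $1$ on $N$. Here $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. Three of our rules are quadratic:

- For $\mathsf{Sig}$, take $P=1-[s_1=s_2]$.
- For $\mathsf{Ol}$, take $P=\frac12\sum_{i<j}(1-[s_i=s_j])$.
- For $\mathsf{WNU}_\ell$, take $P=\sum_is_i-\ell s_1s_2$. On $\{0,1\}$ we have $s_1s_2=\frac12(s_1+s_2-1+[s_1=s_2])$.

Repeating the last row of a rule changes neither $\le_N$ nor the existence of $P$. So a quadratic rule of width at most $r$ may be regarded as having width $r$.

**Definition 3.** The family $\mathcal Q_{r,p}$ consists of all quantifiers closed under some quadratic rule of width $r$, together with all vectorizations of all $\mathsf{Cyc}_p$-closed quantifiers.

## 3. The gadget

Fix $k\ge r\ge2$. Let $X=\mathbb F^{2k+6}$ with its standard dot product.

For $i\in[r]$, a *share of side $i$* is a tuple $y_i=(z_i,(x_{ij})_{j\ne i})$ with $z_i\in\mathbb F$ and $x_{ij}\in X$. Let $Y_i$ be the set of these shares. One share from each side determines the value
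$$q(y_1,\dots,y_r)=\sum_iz_i+\sum_{i<j}x_{ij}\cdot x_{ji}.$$

For $\zeta\in\mathbb F^r$ and vectors $\xi=(\xi_{ij})_{i\ne j}$ in $X$, define a permutation $h_{\zeta,\xi}$ of $Y_1\sqcup\dots\sqcup Y_r$. On $Y_i$ it acts by
$$x_{ij}\mapsto x_{ij}+\xi_{ij},\qquad z_i\mapsto z_i+\zeta_i-\sum_{j\ne i}x_{ij}\cdot\xi_{ji}.\tag{3}$$
Substitution gives $h_{\zeta,\xi}h_{\zeta',\xi'}=h_{\zeta'',\xi+\xi'}$, where
$$\zeta''_i=\zeta_i+\zeta'_i-\sum_{j\ne i}\xi'_{ij}\cdot\xi_{ji}.$$
So these permutations form a group $H$. The same formula shows that those with $\xi_{ij}=\xi_{ji}$ for all $i\ne j$ form an **abelian** subgroup $\Delta$.

When (3) is substituted into $q$, the terms $x_{ij}\cdot\xi_{ji}$ cancel. Therefore
$$q(h\bar y)=q(\bar y)+\sigma(h),\qquad\sigma(h_{\zeta,\xi})=\sum_i\zeta_i+\sum_{i<j}\xi_{ij}\cdot\xi_{ji}.\tag{4}$$
In particular, $\sigma:H\to\mathbb F$ is a homomorphism. Let $\tau\in H$ add $1$ to $z_1$ and change nothing else. It has order $p$, and $\sigma(\tau)=1$.

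The next lemma is the key property of the gadget.

**Lemma 4.** *Let $|D|\le3$, let $P$ have the form (2), and let $S$ be a set of at most $k$ shares. There are elements $h_s\in H$, for $s\in D^r$, such that:*

1. *$\sigma(h_s)=P(s)$;*
2. *for $y\in S\cap Y_i$, the share $h_sy$ depends on $s$ only through $s_i$;*
3. *$h_s\in\Delta$ whenever $s$ is constant.*

*Proof.* Fix $i<j$. Collect the vectors $x_{ij}$ of the shares in $S\cap Y_i$ and the vectors $x_{ji}$ of the shares in $S\cap Y_j$. There are at most $k$ of them. We choose vectors $w_{ij}(c)$, for $c\in D$, that are orthogonal to all collected vectors and satisfy
$$w_{ij}(c)\cdot w_{ij}(c')=\mu_{ij}[c=c'].$$

Choose them one at a time. The orthogonality conditions define a subspace of codimension at most $k+2$. On that subspace the dot product has rank at least $(2k+6)-2(k+2)=2$. A quadratic form of rank at least two over a finite field of odd characteristic takes every value. So a vector with square $\mu_{ij}$ exists.

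Put $w_{ji}=w_{ij}$. Let $h_s=h_{\zeta,\xi}$, where $\zeta_i=P_i(s_i)$ and $\xi_{ij}=w_{ij}(s_i)$. Property 1 follows from (4). For a share in $S$, the last sum in (3) vanishes, which gives property 2. Property 3 holds because $w_{ij}=w_{ji}$. ∎

## 4. The structures

Let $V=[2k+2]$, and call its elements *sites*. Let $E$ be the set of all arcs $(v,u)$ with $v\ne u$, and let $E_v$ be the arcs incident with $v$. Put $\varepsilon_{v,e}=1$ if $e$ leaves $v$, and $\varepsilon_{v,e}=-1$ if $e$ enters $v$.

For each site $v$ and side $i$, the *block* $\Omega_{v,i}$ consists of all functions $a:E_v\to Y_i$. Let $\Omega$ be the disjoint union of the blocks. For $\bar a\in\Omega_{v,1}\times\dots\times\Omega_{v,r}$, put
$$q_v(\bar a)=\sum_{e\in E_v}\varepsilon_{v,e}\,q\big(a_1(e),\dots,a_r(e)\big).$$

For $b\in\mathbb F^V$, the structure $\mathbf A_b$ has universe $\Omega$ and three relations:

- $\mathrm{Site}(a,a')$ holds if $a$ and $a'$ have the same site.
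- $\mathrm{Link}(a,a')$ holds if they have the same side and different sites, and agree on both arcs between those sites.
- $\mathrm{Eq}(\bar a)$ holds if $\bar a\in\Omega_{v,1}\times\dots\times\Omega_{v,r}$ for some $v$, and $q_v(\bar a)=b_v$.

The group $G=H^E$ acts on $\Omega$ by $(ga)(e)=g_e(a(e))$. It preserves every block. Define a homomorphism $\partial:G\to\mathbb F^V$ by
$$(\partial g)_v=\sum_{e\in E_v}\varepsilon_{v,e}\,\sigma(g_e).$$

Write $h[v,u]$ for the element of $G$ that is $h$ on the arc $(v,u)$ and the identity elsewhere. It moves only elements at the sites $v$ and $u$. With $1_v$ denoting a unit vector,
$$\partial\, h[v,u]=\sigma(h)(1_v-1_u).$$

To handle graph gadgets and the number sort of FPC, we allow universes
$$U=(\Omega\times J)\sqcup U_0$$
with $J$ and $U_0$ finite. The element $(a,j)$ inherits the site, side and shares of $a$, and $G$ acts on its first coordinate. Elements of $U_0$ have no site and are fixed by $G$. A tuple or assignment *meets* the sites of its entries.

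A family $(\mathbf B_b)_{b\in\mathbb F^V}$ of structures on $U$ is *admissible* if:

- **(A1)** each $g\in G$ is an isomorphism $\mathbf B_b\to\mathbf B_{b+\partial g}$;
- **(A2)** whether a given tuple belongs to a relation of $\mathbf B_b$ depends only on the values of $b$ at the sites it meets.

By (4), the family $(\mathbf A_b)$ is admissible.

## 5. Indistinguishability

**Theorem 5.** *Let $(\mathbf B_b)$ be admissible, and let $\varphi\in\mathcal L^k(\mathcal Q_{r,p})$. Let $\alpha$ assign values to some of the $k$ variables, including those free in $\varphi$. Then the truth of $\varphi$ in $(\mathbf B_b,\alpha)$ depends only on the values of $b$ at the sites met by $\alpha$.*

*In particular, all the structures $\mathbf B_b$ satisfy the same sentences of $\mathcal L^k(\mathcal Q_{r,p})$.*

*Proof.* We use induction on $\varphi$. Atomic formulas are covered by (A2). Negations, conjunctions and disjunctions are immediate. By Lemma 2(d), the only remaining case is that $\varphi$ begins with a quantifier $Q^d_{\mathcal K}\in\mathcal Q_{r,p}$.

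Let $\mathbf I_b$ be the structure on $U^d$ interpreted in $(\mathbf B_b,\alpha)$. Let $W$ be the set of sites not met by $\alpha$, so $|W|\ge k+2$. Fix $b$ and $v\in W$, and put $b'=b-1_v$. It suffices to prove
$$\mathbf I_b\in\mathcal K\ \Longrightarrow\ \mathbf I_{b'}\in\mathcal K.$$
Indeed, repeated steps of this kind lead from any vector to any other that agrees with it outside $W$. So assume $\mathbf I_b\in\mathcal K$.

Let $G_W$ consist of the elements of $G$ supported on arcs with both ends in $W$. They fix the values of $\alpha$. By (A1), each $g\in G_W$ is an isomorphism $\mathbf I_c\to\mathbf I_{c+\partial g}$ for every $c\in\mathbb F^V$.

Call a site *spare* for a tuple if it lies in $W\setminus\{v\}$ and the tuple does not meet it. Every tuple of at most $k$ elements of $U$ has a spare site. This includes every element of $U^d$ and every tuple in an interpreted relation.

**Repair claim.** *If $\bar a\in R^{\mathbf I_{b'}}$, the site $u$ is spare for $\bar a$, and $\sigma(h)=1$, then $h[v,u]\,\bar a\in R^{\mathbf I_b}$.*

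The element $h[v,u]$ lies in $G_W$ and maps $\mathbf I_{b'}$ onto $\mathbf I_{b-1_u}$. Neither $\alpha$ nor $h[v,u]\bar a$ meets $u$. By the induction hypothesis for the formula defining $R$, we may therefore replace $b-1_u$ by $b$. This proves the claim.

**Case 1: $d=1$, and $\mathcal K$ is closed under a quadratic rule $N\subseteq D^r$.**

Let $P$ witness that $N$ is quadratic. Put
$$\Gamma=\{g\in G_W:\ g_e\in\Delta\text{ and }\sigma(g_e)=0\text{ for all }e\}.$$
This is an abelian group of automorphisms of $\mathbf I_b$. Among the $\Gamma$-invariant structures $\mathbf C\in\mathcal K$ with $\mathbf I_b\le\mathbf C$, choose a maximal one. We show $\mathbf I_{b'}\le\mathbf C$, which implies $\mathbf I_{b'}\in\mathcal K$.

Let $\bar a=(a_1,\dots,a_m)\in R^{\mathbf I_{b'}}$, and choose a spare site $u$ for it. Apply Lemma 4 to $P$ and to the shares on the arc $(v,u)$ held by entries of $\bar a$. Put
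$$g_s=h_s[v,u]\quad(s\in D^r),\qquad f_c=g_{(c,\dots,c)}\quad(c\in D).$$
Since $P$ vanishes on constant tuples, properties 1 and 3 give $f_c\in\Gamma$.

Let $i_j$ be the side of $a_j$, with $i_j=1$ if $a_j\in U_0$. Then $g_sa_j=f_{s_{i_j}}a_j$ for all $s$. For entries at $v$ this is property 2, and all other entries are fixed by every $g_s$. Since $P=1$ on $N$, the repair claim gives
$$\big(f_{s_{i_1}}a_1,\dots,f_{s_{i_m}}a_m\big)=g_s\bar a\in R^{\mathbf C}\qquad(s\in N).\tag{5}$$

Obtain $\mathbf C'$ from $\mathbf C$ by adding the orbit $\Gamma\bar a$ to $R$. The bijections $f_c$ witness $\mathbf C'\le_N\mathbf C$:

- For a tuple already in a relation of $\mathbf C$, choose row $1$ at every position. Column $s$ then applies $f_{s_1}\in\Gamma$ to the whole tuple, which stays in that relation.
- For $\gamma\bar a$ with $\gamma\in\Gamma$, choose the rows $i_1,\dots,i_m$. As $\gamma$ commutes with every $f_c$, column $s$ produces $\gamma g_s\bar a$. This lies in $R^{\mathbf C}$ by (5) and invariance.

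Thus $\mathbf C'\in\mathcal K$. It is also $\Gamma$-invariant, so maximality gives $\mathbf C'=\mathbf C$. Hence $\bar a\in R^{\mathbf C}$, as required.

**Case 2: $d$ is arbitrary, and $\mathcal K$ is $\mathsf{Cyc}_p$-closed.**

Put
$$Z=\{g\in G_W:\ g_e\in\langle\tau\rangle\text{ for all }e,\text{ and }\partial g=0\}.$$
This is an abelian group of automorphisms of $\mathbf I_b$, and $\gamma^p=1$ for all $\gamma\in Z$. Choose a maximal $Z$-invariant $\mathbf C\in\mathcal K$ with $\mathbf I_b\le\mathbf C$.

We first show that each relation of $\mathbf C$ is preserved when an element of $Z$ is applied at a single position. Here each position holds an element of $U^d$.

Fix $\gamma\in Z$, a relation $R$ and a position $j$. Form $\mathbf C'$ by adding to $R$ all tuples obtained from $R^{\mathbf C}$ by applying $\gamma$ at position $j$. Since $Z$ is abelian, $\mathbf C'$ is $Z$-invariant. Take $f_c=\gamma^c$ for $c\in\mathbb Z_p$.

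- For an old tuple, choose row $1$ everywhere.
- For a new tuple, choose row $1$ at position $j$ and row $2$ elsewhere. The column $(c,c+1)$ then produces the image of the original tuple under $\gamma^{c+1}$.

So $\mathbf C'\le_{\mathsf{Cyc}_p}\mathbf C$, and maximality gives $\mathbf C'=\mathbf C$.

For $\mathbf a\in U^d$, let $u(\mathbf a)$ be its least spare site, and put
$$\theta(\mathbf a)=\tau[v,u(\mathbf a)]\,\mathbf a.$$
Because $G$ preserves sites, $\theta$ permutes each set on which $u(\cdot)$ is constant. Hence $\theta$ is a bijection.

Let $(\mathbf a_1,\dots,\mathbf a_m)\in R^{\mathbf I_{b'}}$, and choose a site $u$ that is spare for the entire tuple. By the repair claim,
$$\big(\tau[v,u]\mathbf a_1,\dots,\tau[v,u]\mathbf a_m\big)\in R^{\mathbf C}.$$
Consider a position $j$ with $u'=u(\mathbf a_j)\ne u$. The element
$$\gamma=\tau[v,u']\;\tau[u',u]\;\tau[v,u]^{-1}$$
belongs to $Z$. Since $\mathbf a_j$ meets neither $u$ nor $u'$, it is fixed by $\tau[u',u]$. So $\gamma$ sends $\tau[v,u]\mathbf a_j$ to $\theta(\mathbf a_j)$.

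Changing one position at a time, we obtain $(\theta\mathbf a_1,\dots,\theta\mathbf a_m)\in R^{\mathbf C}$. Thus $\theta$ is a bijective homomorphism $\mathbf I_{b'}\to\mathbf C$, and $\mathbf I_{b'}\in\mathcal K$. ∎

## 6. Proofs of Theorems A and B

### A polynomial-time class

Consider any structure with binary relations $\mathrm{Site}$ and $\mathrm{Link}$ and an $r$-ary relation $\mathrm{Eq}$. For $\bar a,\bar c\in\mathrm{Eq}$, write $\bar a\approx\bar c$ if $\mathrm{Site}(a_1,c_1)$. Write $\bar a\sim\bar c$ if $\mathrm{Link}(a_i,c_i)$ for all $i$.

Introduce an unknown $\lambda_{\bar c}$ for each $\bar c\in\mathrm{Eq}$, and impose
$$\sum_{\bar c\approx\bar a}\lambda_{\bar c}=1\qquad(\bar a\in\mathrm{Eq}),\tag{6}$$
$$\sum_{\bar c\approx\bar a,\ \bar c\sim\bar a'}\lambda_{\bar c}\;=\sum_{\bar c\approx\bar a',\ \bar c\sim\bar a}\lambda_{\bar c}\qquad(\bar a\sim\bar a').\tag{7}$$
Let $\mathcal E_r$ be the class of structures for which this system has an integer solution. It is isomorphism-closed and does not depend on $k$ or $p$. It is decidable in polynomial time, because integer linear systems are [KB].

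A *section* of $\mathbf A_b$ is a choice of one element from each block such that distinct chosen elements of the same side are linked, and the chosen tuple at every site lies in $\mathrm{Eq}$.

**Lemma 6.** *The structure $\mathbf A_0$ has a section and belongs to $\mathcal E_r$. If $\sum_vb_v\ne0$, then $\mathbf A_b$ has no section and does not belong to $\mathcal E_r$.*

*Proof.* Let $\mathrm{Eq}_v$ be the part of $\mathrm{Eq}$ at site $v$. For sites $u\ne v$, every choice of shares on the two arcs between them occurs in both $\mathrm{Eq}_u$ and $\mathrm{Eq}_v$. Indeed, the site equation can be satisfied by adjusting a scalar on another arc.

So (6) says that $\lambda$ has total weight $1$ on each $\mathrm{Eq}_v$. Equation (7) says that each choice of shares on the arcs between $u$ and $v$ has the same total weight in $\mathrm{Eq}_u$ as in $\mathrm{Eq}_v$. In particular, the indicator function of a section solves the system. The elements with all shares zero form a section of $\mathbf A_0$.

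Now let $\lambda$ be any integer solution for $\mathbf A_b$. For an arc $e$ with endpoint $v$, put
$$\rho_e=\sum_{\bar a\in\mathrm{Eq}_v}\lambda_{\bar a}\,q\big(a_1(e),\dots,a_r(e)\big)\in\mathbb F.$$
By (7), both endpoints give the same value. By (6),
$$b_v=\sum_{\bar a\in\mathrm{Eq}_v}\lambda_{\bar a}\,q_v(\bar a)=\sum_{e\in E_v}\varepsilon_{v,e}\,\rho_e.$$
Summing over $v$ gives $\sum_vb_v=0$. ∎

### Three-colourability

The usual reduction to 3-colouring creates vertices for pairs of elements, which would destroy admissibility. The following reduction avoids this.

**Lemma 7.** *For $r=2$ there is an admissible family of graphs $(\mathbf G_b)$ such that $\mathbf G_0$ is 3-colourable and $\mathbf G_b$ is not 3-colourable when $\sum_vb_v\ne0$.*

*Proof.* Order each $E_v$, and let $n=|E_v|$. An element $a\in\Omega$ then has a vector part $x(a)\in X^n$ and a scalar part in $\mathbb F^n$. Write $a+t$ for the result of adding $t\in\mathbb F^n$ to the scalar part. By (3), $G$ commutes with $a\mapsto a+t$ and preserves differences $x(a')-x(a)$ within a block.

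Say that $(a,a')$ is a *conflict* in either of two cases:

- they have the same side and different sites, and are not linked;
- they have the same site and sides $1$ and $2$, and $(a,a')\notin\mathrm{Eq}$.

Let $\Phi_b$ be the formula with Boolean variables $s_a$, $o_a$ and $w_{a,\delta}$, for $a\in\Omega$ and $\delta\in X^n$, and the following clauses:

1. $\bigvee_\delta w_{a,\delta}$, for each $a$;
2. $\neg o_a\vee\bigvee_ts_{a+t}$, for each $a$;
3. $\neg w_{a,\delta}\vee o_{a'}$, whenever $a,a'$ lie in the same block and $x(a')-x(a)=\delta$;
4. $\neg s_a\vee\neg s_{a'}$, for each conflict $(a,a')$.

Clauses 1–3 force some $s_a$ to be true in every block. By clause 4, choosing one such $a$ per block gives a section. So $\Phi_b$ is unsatisfiable if $\sum_vb_v\ne0$. The formula $\Phi_0$ is satisfied by
$$s_a=[a=0],\qquad o_a=[x(a)=0],\qquad w_{a,\delta}=[\delta=-x(a)].$$

To build $\mathbf G_b$, start with a triangle on $U_0=\{\top,\bot,*\}$, whose vertices name the colours. For each variable, add two adjacent literal vertices and join both to $*$.

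*Clauses 1 and 2.* List their literals using fixed orders on $X^n$ and $\mathbb F^n$, and attach the standard chain of OR gadgets. Each gadget is a triangle. Two of its vertices are joined to the two inputs, one each, and the third is the output and is joined to $*$. The output must be $\bot$ if both inputs are $\bot$, and it can be $\top$ otherwise. Join the last output to $\bot$.

*Clauses 3 and 4.* For each literal $L$, add a vertex $L'$ joined to $L$ and $\top$, and a vertex $L''$ joined to $\neg L$ and $\bot$. If $L$ is false, both must have colour $*$. If $L$ is true, they can have colours $\bot$ and $\top$, respectively. Represent a clause $L_1\vee L_2$ by the single edge $L_1'L_2''$.

Thus $\mathbf G_b$ is 3-colourable exactly when $\Phi_b$ is satisfiable.

Every vertex outside $U_0$ is named by one element of $\Omega$ and a label from a fixed finite set $J$. Each $g\in G$ maps the clauses of $\Phi_b$ to those of $\Phi_{b+\partial g}$ and preserves the order of their literals. This gives (A1). The only edges that depend on $b$ come from conflicts within one site $v$, and they depend only on $b_v$. This gives (A2). ∎

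### Conclusion of the proofs

Let $\varphi\in\mathcal L(\mathcal Q_{r,p})$ be a sentence. Choose $k\ge r$ with $\varphi\in\mathcal L^k(\mathcal Q_{r,p})$, and take $b=1_v$ for any site $v$. By Theorem 5, $\varphi$ does not distinguish $\mathbf A_0$ from $\mathbf A_b$. By Lemma 6, it does not define $\mathcal E_r$. For $r=2$, Lemma 7 shows in the same way that 3-colourability is not definable.

By Lemma 2(a,c), all quantifiers in Theorem A are $\mathsf{Sig}$-closed, so they lie in $\mathcal Q_{r,p}$ for every $r\ge2$. Since 3-colourability is definable by a binary quantifier, Theorem A follows.

For Theorem B, the rules $\mathsf{WNU}_\ell$ with $\ell\le r$ and the rule $\mathsf{Ol}$ are quadratic of width at most $r$. Olšák [Ol] proved that every idempotent algebra, finite or infinite, satisfying a system of identities not satisfiable by projections has a term satisfying the identities of $\mathsf{Ol}$. By Lemma 2(c), the quantifiers in item 3 are therefore $\mathsf{Ol}$-closed. So all quantifiers in Theorem B lie in $\mathcal Q_{r,p}$. ∎

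## 7. Proof of Theorem C

We use three published facts about a finite template $\mathbf T$.

- **(T1)** If $\mathbf T$ is Taylor, it has a cyclic polymorphism of every prime arity $p>|T|$ ([BK], applied to its core).
- **(T2)** If $\mathbf T$ is Taylor, then $\mathrm{CSP}(\mathbf T)\in\mathrm P$ [Bu, Z].
- **(T3)** If $\mathbf T$ is not Taylor, some primitive positive formula defines on a power $T^d$ a digraph homomorphically equivalent to $K_3$ [S, BOP].

Formulas of $\mathrm{FPC}[\mathcal T]$ are evaluated on $\mathbf A^+$, the disjoint union of $\mathbf A$ and the ordered number sort $\{0,\dots,|A|\}$. Inflationary fixed points, counting and CSP quantifiers may be nested freely, and tuples may mix the two sorts.

A CSP quantifier can be applied to any definable set of tuples modulo a definable equivalence relation. Unconstrained elements are harmless, and a quotient instance is homomorphically equivalent to its pullback. As with FPC, the logic is closed under definable interpretations, with larger numbers coded by tuples of numbers.

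**Lemma 8.** *If $\mathbf T$ is not Taylor, then 3-colourability reduces to $\mathrm{CSP}(\mathbf T)$ by an FPC interpretation.*

*Proof.* This is the standard gadget reduction; compare [ABD]. Take the formula from (T3). Create $d$ variables for each vertex. For each edge, create a copy of the formula's quantified variables and impose its atoms. All these variables can be coded by tuples with numerical tags. Take the quotient by the equivalence relation generated by the equality atoms, which is fixed-point definable. The resulting instance maps to $\mathbf T$ exactly when the graph maps to the digraph in (T3), that is, when it is 3-colourable. ∎

**Part 1.** Containment in P follows from (T2).

A sentence $\varphi$ mentions finitely many templates. Choose an odd prime $p$ larger than all their sizes. By (T1) and Lemma 2(c), their CSP classes are $\mathsf{Cyc}_p$-closed.

Apply the standard translation that unfolds fixed points while reusing variables and replaces counting terms by counting quantifiers [KV, Ot]. It turns $\varphi$ into an equivalent sentence about $\mathbf A^+$ in $\mathcal L^k(\mathcal Q_{2,p})$, for some $k\ge2$.

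Adding the number sort preserves admissibility, since the numbers can be placed in $U_0$. By Theorem 5 and Lemmas 6 and 7, $\varphi$ defines neither $\mathcal E_2$ nor 3-colourability. The first fact makes the containment in P strict. The second, with Lemma 8, excludes every non-Taylor CSP.

**Part 2.** By Lemma 8, the logic decides 3-colourability of definable graphs. Using the OR gadgets of Lemma 7, it therefore decides satisfiability of any definable CNF formula with a definable order on the literals of each clause.

Let $\mathcal K$ be an isomorphism-closed class in NP, and let $n=|A|$. Use Boolean variables $y_{a,i}$ for $a\in A$ and $i<n$, with clauses
$$\bigvee_{i<n}y_{a,i},\qquad\neg y_{a,i}\vee\neg y_{a',i}\quad(a\ne a').$$
These force $y$ to describe a bijection from $A$ to $\{0,\dots,n-1\}$.

For each relation $R$, add variables $e_{R,\bar\imath}$. Add clauses saying that $\bigwedge_jy_{a_j,i_j}$ implies $e_{R,\bar\imath}$ if $\bar a\in R^{\mathbf A}$, and implies $\neg e_{R,\bar\imath}$ otherwise. Finally, add the Cook–Levin clauses saying that a fixed NP machine for $\mathcal K$ accepts the ordered structure coded by the $e$-variables. These last clauses are computable in polynomial time from $1^n$. By the Immerman–Vardi theorem, they are definable on the number sort.

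Every clause has a definable order on its literals, and the formula is satisfiable exactly when $\mathbf A\in\mathcal K$. This proves part 2.

For the final assertion, suppose the logic defines exactly P. Then $\mathcal T$ contains a non-Taylor template by part 1, and $\mathrm P=\mathrm{NP}$ by part 2. Conversely, under these two conditions every finite CSP is in P, so the logic is contained in P, and part 2 gives equality. ∎

## 8. A game, and what remains open

It is noted in [DHP] that no game was known for WNU-closed quantifiers. Definition 1 yields one, modelled on the game of [DH]. Let $N$ be one of our four rules. As in [DH], let each quantifier bind the same tuple $\bar y$ in all its arguments.

In a round, Spoiler chooses $\bar y$ and a direction, say from $\mathbf A$ to $\mathbf B$. Duplicator announces a finite sequence of $D$-indexed families of bijections $A\to B\to\dots\to B$. Spoiler chooses a tuple $\bar a$. For each family in turn, Duplicator assigns rows to the positions, Spoiler chooses a column, and the current tuple is mapped as in (1). The variables $\bar y$ are then placed on $\bar a$ and on the final tuple. Duplicator wins if she can always move and every position is a partial isomorphism.

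**Proposition 9.** *Duplicator wins this game with $k$ variables exactly when the two sides agree on all formulas of $\mathcal L^k$ with $N$-closed quantifiers.*

*Proof.* Suppose she wins, and use induction on formulas. At a quantifier, let $\mathbf I_A$ and $\mathbf I_B$ be the interpreted structures. Let the relations of $\mathbf C_j$ consist of the tuples reachable under her strategy in $j$ steps from the corresponding relations of $\mathbf I_A$. Then
$$\mathbf I_A\le_N\mathbf C_1\le_N\dots\le_N\mathbf C_t\le\mathbf I_B,$$
where the last inclusion is the induction hypothesis. The other direction is symmetric. So $\mathbf I_A$ and $\mathbf I_B$ lie in the same $N$-closed classes.

Conversely, suppose the two sides agree. Choose formulas isolating the finitely many types that arise by reassigning $\bar y$ on either side, and let them interpret $\mathbf I_A$ and $\mathbf I_B$. The structures with a $\le_N$-chain to $\mathbf I_B$ form an $N$-closed class containing $\mathbf I_B$. This class must also contain $\mathbf I_A$. The resulting chain gives Duplicator a move that preserves types. ∎

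Theorems A and B concern non-vectorized quantifiers, as do the questions in [DHP]. This restriction is inherent. A vectorized interpretation can prefix each tuple by a single element coding it, and every relation of that form is closed under the partial Maltsev operation.

Two extensions are not proved here.

1. Theorem C uses the fact that a sentence mentions only finitely many templates. We leave open the infinitary logic in which one sentence may use vectorizations of all Taylor templates.
2. Theorem B covers every nontrivial idempotent condition on total polymorphisms. For partial polymorphisms, our argument needs a quadratic rule, and we leave open the case of arbitrary rules without a constant column.
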